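\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{notations}[thm]{Notations}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\wdim}{wdim}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\m}{{\bf m}}
\newcommand{\longto}{\longrightarrow}

\title{The weak global dimension of infinite powers of regular rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

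\begin{document}

\begin{abstract}
We prove that the infinite direct powers and the ultrapowers of an $F$-finite
regular ring of characteristic $p>0$ have finite weak global dimension. If the
ring has dimension $d\geq 2$ and contains an infinite field, then the weak global
dimension of every infinite power is exactly $2d-2$. This settles, for such rings,
a problem which goes back to Jensen and Lenzing. We also show that a matrix of rank $r$
over such a domain factors through a free module whose rank is bounded
independently of the size and the entries of the matrix.

The method is to use the splitting of the Frobenius direct image together with the
vanishing of the Frobenius on higher Tor.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a commutative ring. The weak global dimension of $A$ is
$$\wdim A = \sup\{i\mid \Tor_i^A(M,N)\neq 0~\mbox{for some $A$-modules $M$, $N$}\}.$$
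By the theorem of Auslander-Buchsbaum and Serre, a Noetherian local ring $R$ is regular
if and only if $\wdim R$ is finite, and then $\wdim R=\dim R$.

Now let $R$ be a regular ring of dimension $d$, and let $A$ be an infinite direct power
$R^\Lambda$, or an ultrapower of $R$. A finitely presented $A$-module is given by a
family of matrices over $R$ which have a fixed size but arbitrary entries.
So the homological algebra of $A$ records those properties of $R$ which hold with
bounds depending only on the sizes of the matrices involved.

Soublin ([S]) showed that $R^{\N}$ is coherent exactly when $R$ is uniformly coherent,
that is, when the number of relations of an ideal is bounded in terms of the number of
its generators. For $d\leq 2$ this holds, and one gets $\wdim A=d$.
For $d\geq 3$ it fails. By Bruns ([B]) an ideal with three generators can have
arbitrarily many relations, and Goto ([G]) proved that no Noetherian ring of
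dimension $\geq 3$ is uniformly coherent. The free resolutions of a family of
$R$-modules then no longer give a flat resolution over $A$.
The homological dimensions of powers and ultrapowers were studied by Jensen and
Lenzing ([JL]), and this failure leaves the following

\vspace{5pt}

\noindent{\bf Problem}.\quad{\it Let $R$ be a regular ring of dimension $d\geq 3$, for
instance $k[x,y,z]$. Do the infinite powers and the ultrapowers of $R$ have finite
weak global dimension? If so, what is its value?}

\vspace{5pt}

To the best of our knowledge, finiteness was not known for any such $R$.
The closest results we know concern other noncoherent rings of characteristic $p$.
Aberbach-Hochster ([AH]) found modules of finite Tor dimension over absolute
integral closures. Bhatt-Scholze ([BS], see also [BIM]) proved that the perfection of a
finitely generated algebra over a perfect field has finite global dimension.

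Recall that a ring $R$ of characteristic $p>0$ is $F$-finite if the Frobenius direct
image $F_*R$ is a finitely generated $R$-module. This includes all algebras essentially
of finite type over a perfect field, and all complete Noetherian local rings of
characteristic $p$ with perfect residue field. For $F$-finite rings we answer the
Problem as follows (Section~4).

\begin{thm}\label{t1}
Let $R$ be an $F$-finite regular ring of characteristic $p>0$ and dimension $d$. Let $A$
be either $R^\Lambda$, where $\Lambda$ is an infinite set, or an ultrapower of $R$ with
respect to a countably incomplete ultrafilter. Then
$$\max\{d,\ 2d-2\}\leq \wdim A\leq 2d.$$
If $R$ contains an infinite field, then
$$\wdim A=\max\{d,\ 2d-2\}.$$
\end{thm}

Thus for $R=\overline{\F}_p[x_1,\ldots,x_d]$ and $d=1,2,3,4,5,\ldots$, the weak global
dimension of $R^{\N}$ is $1,2,4,6,8,\ldots$. Every nonprincipal ultrafilter on $\N$ is
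countably incomplete.

We study $A$ through a single module, the ultraproduct $B$ of free modules of
countable rank. It is not flat when $d\geq 3$, but it carries a ring structure, since a
free $R$-module of countable rank is the polynomial ring $R[t]$.
The upper bounds in Theorem~\ref{t1} come from a more precise statement about $B$,
in which the rings are allowed to vary. We write $[M_\lambda]$ for the ultraproduct of
a family $\{M_\lambda\}$, and $\fd$ for the flat dimension.

\begin{thm}\label{t2}
Fix a prime $p$ and integers $d$, $m$. Let $\{R_\lambda\}$ be a family of regular domains
of characteristic $p$ and dimension $\leq d$, such that each $F_*R_\lambda$ is generated by
$m$ elements. For any ultrafilter on the index set, let $A=[R_\lambda]$ and
$B=[R_\lambda[t]]$. Then
\begin{enumerate}
\item $\Tor_i^A(B,B)=0$ for all $i>0$;
\item $\fd_AB\leq d$ and $\wdim A\leq 2d$.
\end{enumerate}
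If in addition each $R_\lambda$ contains an infinite field, then
\begin{enumerate}
\item[(3)] the natural map $B\otimes_AB\longto [R_\lambda[s,t]]$ is injective, and its
image consists of the families of polynomials whose coefficient matrices have
bounded rank;
\item[(4)] $\fd_AB\leq\max\{0,\ d-2\}$ and $\wdim A\leq \max\{d,\ 2d-2\}$.
\end{enumerate}
\end{thm}

Assertion (3) has a consequence in which no ultraproducts appear. Over $k[x,y]$ a matrix
of rank $r$ factors through a free module of rank $r$, while over $k[x,y,z]$ this is
false (see Dicks-Sontag [DS]). We obtain the following substitute
(see Corollary~\ref{c1}).

\vspace{5pt}

\noindent{\bf Corollary}.\quad{\it There is an integer $N=N(p,d,r)$ such that, for every
infinite perfect field $k$ of characteristic $p$, every matrix of rank $r$ over
$k[x_1,\ldots,x_d]$ factors through a free module of rank $N$.}

\vspace{5pt}

The argument runs as follows. Every finitely presented $A$-module has a resolution of
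length $d$ by direct summands of $B$, so the main point is the vanishing in (1).
Since $B$ is an $A$-algebra, the Frobenius acts on $\Tor^A_i(B,B)$. This action is zero
for $i>0$, by a general fact from [BS]. On the other hand it is injective, because
$F_*R_\lambda$ is projective of bounded rank and $F_*(R_\lambda[t])$ decomposes according
to the exponent of $t$ modulo $p$.

To go from $2d$ to $2d-2$ we need (3). By Gaussian elimination and the
Brian\c{c}on-Skoda theorem, a high power of any element of bounded rank comes from
$B\otimes_AB$. A Frobenius splitting then lets us extract $p^{th}$ roots.

The lower bound holds in every characteristic. The upper bounds use the Frobenius in
an essential way, and we do not decide the Problem in characteristic $0$ or for rings
which are not $F$-finite. For a ring such as $\F_p[x,y,z]$, which contains no
infinite field, we get finiteness but not the exact value.

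The paper is arranged as follows. Section~2 contains the known results that we use.
In Section~3 we prove the vanishing of $\Tor_i^A(B,B)$. In Section~4 we determine
$B\otimes_AB$ and prove the two theorems. In Section~5, which does not depend on
Sections~3 and~4, we construct the modules that give the lower bound.

\section{Preliminaries}

All rings are commutative, and regular rings are Noetherian.

\begin{defn}
Let $\sU$ be an ultrafilter on a set $\Lambda$. A statement holds for {\it almost all}
$\lambda$ if it holds on a set belonging to $\sU$. The {\it ultraproduct}
$[M_\lambda]$ of a family of abelian groups is the quotient of $\prod_\lambda M_\lambda$ by
the elements which vanish for almost all $\lambda$. For $x\in[M_\lambda]$ we write
$x_\lambda$ for the components of a representative. The ultrafilter is
{\it countably incomplete} if there is a function $n:\Lambda\longto\N$ such that, for
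every integer $a$, we have $n(\lambda)>a$ for almost all $\lambda$.
\end{defn}

The functor $\{M_\lambda\}\mapsto[M_\lambda]$ is exact and commutes with finite direct sums.
An ultraproduct of domains is a domain. Let $A=[R_\lambda]$, and suppose that
$N_\lambda$ is the cokernel of an $a\times b$ matrix over $R_\lambda$, where $a$ and $b$ do
not depend on $\lambda$. By exactness $[N_\lambda]$ is the cokernel of an $a\times b$ matrix
over $A$, and for all $R_\lambda$-modules $M_\lambda$
\begin{equation}\label{e1}
[N_\lambda]\otimes_A[M_\lambda]\simeq[N_\lambda\otimes_{R_\lambda}M_\lambda].
\end{equation}
Every finitely presented $A$-module is of the form $[N_\lambda]$.

Since Tor commutes with filtered colimits and with localization, the weak global dimension
of a ring is the supremum of the flat dimensions of its finitely presented modules. It
does not increase under localization, and it is the supremum of the weak global
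dimensions of the local rings.

For $X\subseteq\Lambda$ let $e_X\in\prod R_\lambda$ be the corresponding idempotent.
The ultraproduct is the localization of $\prod R_\lambda$ at $\{e_X\mid X\in\sU\}$.
If ${\bf p}$ is a prime ideal of $\prod R_\lambda$, then $\{X\mid e_X\notin{\bf p}\}$
is an ultrafilter. Hence
\begin{equation}\label{e2}
\wdim\prod_\lambda R_\lambda=\sup_{\sU}\ \wdim\, [R_\lambda].
\end{equation}

We will use the following three theorems.

\vspace{5pt}

\noindent{\bf Theorem} (Kunz [K1], [K2]).\quad{\it The Frobenius of a regular ring of
characteristic $p$ is faithfully flat. An $F$-finite Noetherian ring has finite
Krull dimension.}

\vspace{5pt}

In particular, if $R$ is regular and $F$-finite then $F_*R$ is a projective
$R$-module, and the map $R\longto F_*R$ has an $R$-linear left inverse.

\vspace{5pt}

\noindent{\bf Theorem} (Brian\c{c}on-Skoda, see Theorem~5.4 in [HH]).\quad{\it Let $I$ be an
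ideal generated by $d+1$ elements in a regular domain of characteristic $p$. Then, for all
$n\geq1$, the integral closure of $I^{n+d}$ is contained in $I^n$.}

\vspace{5pt}

\noindent{\bf Theorem} (Forster [F]).\quad{\it Over a Noetherian ring of dimension $\leq d$,
a finitely generated projective module of rank $\leq r$ is generated by $r+d$ elements.}

\vspace{5pt}

A ring homomorphism $A\longto A'$, together with semilinear maps $M\longto M'$ and
$N\longto N'$, induces maps $\Tor_i^A(M,N)\longto\Tor_i^{A'}(M',N')$, compatibly with
composition. So if $A$ is an $\F_p$-algebra and $B$ is an $A$-algebra, the Frobenius maps
of $A$ and $B$ induce an additive map
$$F:\Tor_i^A(B,B)\longto\Tor_i^A(B,B).$$
For $i=0$ it is the Frobenius of the ring $B\otimes_AB$. The next lemma is the vanishing of
the Frobenius on the higher homotopy groups of a simplicial commutative ring, from
Section~11 of [BS]. We recall Gabber's short proof, which is given there.

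\begin{lemma}\label{l1}
The map $F$ is zero on $\Tor_i^A(B,B)$ for every $i>0$.
\end{lemma}

\begin{proof}
Let $B_\bullet\longto B$ be a simplicial resolution by polynomial $A$-algebras and let
$T_\bullet=B_\bullet\otimes_AB$, so that $\pi_i(T_\bullet)=\Tor_i^A(B,B)$. The termwise
Frobenius of $B_\bullet$ is a semilinear chain map lifting the Frobenius of $B$. Hence $F$ is
induced by the termwise Frobenius of $T_\bullet$.

Represent a class by a pointed map of simplicial sets $x:S^i\longto T_\bullet$, where the base
point of $T_\bullet$ is $0$. Then $x^p$ is the composite of the diagonal
$S^i\longto S^i\wedge S^i$ and the map $(u,w)\mapsto x(u)x(w)^{p-1}$. For $i>0$ we have
$\pi_i(S^{2i})=0$, so the class of $x^p$ is zero.
\end{proof}

\section{Vanishing of the modules $\Tor_i^A(B,B)$}

\begin{notations}\label{n1}
In Sections~3 and~4 we keep the following data.
\begin{enumerate}
\item $\{R_\lambda\}$ is a family of regular domains of characteristic $p$ and dimension
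$\leq d$, and each $F_*R_\lambda$ is generated by $m$ elements.
\item $\pi_\lambda:F_*R_\lambda\longto R_\lambda$ is a left inverse of
$R_\lambda\longto F_*R_\lambda$. So $\pi_\lambda$ is an additive map on $R_\lambda$ with
$\pi_\lambda(a^pb)=a\,\pi_\lambda(b)$ and $\pi_\lambda(1)=1$.
\item $A=[R_\lambda]$ and $B=[R_\lambda[t]]$, for a fixed ultrafilter.
\end{enumerate}
\end{notations}

The first lemma collects the two splittings which survive the passage to the ultraproduct.

\begin{lemma}\label{l2}
Let $A'=F_*A$ and $B'=F_*B$.
\begin{enumerate}
\item $A'$ is a finitely generated projective $A$-module, and $A\longto A'$ has an
$A$-linear left inverse.
\item The map $\theta:A'\otimes_AB\longto B'$, given by $a\otimes b\mapsto ab^p$, has an
$A'$-linear left inverse.
\end{enumerate}
\end{lemma}

\begin{proof}
The module $F_*R_\lambda$ is projective with $m$ generators, so it is the cokernel of an
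idempotent $m\times m$ matrix. Therefore $A'=[F_*R_\lambda]$ is the cokernel of an idempotent
$m\times m$ matrix over $A$. The maps $\pi_\lambda$ give the left inverse. This proves (1).

Write $R'_\lambda=F_*R_\lambda$. By (\ref{e1}) we have
$A'\otimes_AB=[R'_\lambda[t]]$. Under this identification $\theta$ is the ultraproduct of the
$R'_\lambda$-linear maps
$$R'_\lambda[t]\longto F_*(R_\lambda[t])=\bigoplus_{j=0}^{p-1}t^jR'_\lambda[t^p],
\qquad t^i\mapsto t^{pi}.$$
Each of these is an isomorphism onto the summand with $j=0$. This proves (2).
\end{proof}

\begin{prop}\label{p1}
We have $\Tor_i^A(B,B)=0$ for $i>0$, and the ring $B\otimes_AB$ is reduced.
\end{prop}

\begin{proof}
The Frobenius of $B$ is the composite of $B\longto A'\otimes_AB$ and $\theta$. Hence, for
every $i\geq0$, the map $F$ factors as
$$\Tor_i^A(B,B)\longto\Tor_i^{A'}(A'\otimes_AB,\ A'\otimes_AB)\longto\Tor_i^{A'}(B',B').$$
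Since $A'$ is flat over $A$, the middle term is $A'\otimes_A\Tor_i^A(B,B)$. So the first map
is injective by Lemma~\ref{l2}~(1). The second map has a left inverse by
Lemma~\ref{l2}~(2). Thus $F$ is injective.

For $i>0$ it is also zero, by Lemma~\ref{l1}, which gives the first assertion.
For $i=0$ the injectivity is the second assertion.
\end{proof}

\begin{lemma}\label{l3}
Let $M$ be a finitely presented $A$-module. Then there is an exact sequence
\begin{equation}\label{e3}
0\longto P_d\longto\cdots\longto P_0\longto M\longto 0,
\end{equation}
where $P_\bullet=[P_{\bullet,\lambda}]$ is an ultraproduct of resolutions by finitely generated
projective $R_\lambda$-modules. Each $P_j$ is a direct summand of $B$, and
$$\Tor_i^A(M,B)=H_i(P_\bullet\otimes_AB)\quad\mbox{for all}\quad i.$$
In particular $\fd_AB\leq d$ and $\wdim A\leq d+\fd_AB$.
\end{lemma}

\begin{proof}
Write $M=[M_\lambda]$ with $M_\lambda$ finitely generated. The ring $R_\lambda$ has global
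dimension $\leq d$, so $M_\lambda$ has a resolution $P_{\bullet,\lambda}$ of length $\leq d$ by
finitely generated projective modules. Its ultraproduct is (\ref{e3}).

Each $P_{j,\lambda}$ is a direct summand of the free module $R_\lambda[t]$, so $P_j$ is a direct
summand of $B$. By Proposition~\ref{p1} we get $\Tor_i^A(P_j,B)=0$ for $i>0$. Hence the
resolution $P_\bullet$ computes $\Tor^A(M,B)$, and these modules vanish in degrees $>d$.
Finally $\fd_AP_j\leq\fd_AB$, so (\ref{e3}) gives $\fd_AM\leq d+\fd_AB$.
\end{proof}

\section{The ring $B\otimes_AB$ and the weak global dimension of $A$}

Until the proof of Theorem~\ref{t2} we assume that each $R_\lambda$ contains an infinite
field $k_\lambda$.

\begin{notations}\label{n2}
Let $C=[R_\lambda[s,t]]$, which is a domain.
\begin{enumerate}
\item We identify a polynomial $\sum\Phi_{\alpha\beta}s^\alpha t^\beta\in R_\lambda[s,t]$ with
its coefficient matrix $(\Phi_{\alpha\beta})$. Ranks are taken over the fraction field. An
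element $\Phi\in C$ has {\it rank $\leq r$} if $\Phi_\lambda$ has rank $\leq r$ for almost
all $\lambda$. It has {\it bounded rank} if this holds for some integer $r$.
\item $\mu:B\otimes_AB\longto C$ is the ring homomorphism $f\otimes h\mapsto f(s)h(t)$, and
$D$ is its image. Every element of $D$ has bounded rank.
\item A {\it functional} is a map $\rho:B\longto A$ which is an ultraproduct of
$R_\lambda$-linear maps $R_\lambda[t]\longto R_\lambda$. Applying functionals $\rho$ and
$\sigma$ to the variables $s$ and $t$ of $\Phi\in C$ respectively, we get elements
$\Phi(\rho,t)$ and $\Phi(s,\sigma)$ of the two copies of $B$ in $D$, and an element
$\Phi(\rho,\sigma)$ of $A$.
\end{enumerate}
\end{notations}

The coefficients of $\Phi_\lambda$ may generate an ideal with arbitrarily many generators.
The next lemma replaces them by $d+1$ elements.

\begin{lemma}\label{l4}
Let $\Phi\in C$ and let $J_\lambda\subseteq R_\lambda$ be the ideal generated by the
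coefficients of $\Phi_\lambda$. Then there are functionals $\rho_i$, $\sigma_i$, for
$0\leq i\leq d$, such that the elements $g_i=\Phi(\rho_i,\sigma_i)$ satisfy
$$J_\lambda^{n+d}\subseteq(g_{0,\lambda},\ldots,g_{d,\lambda})^n\quad
\mbox{for all $\lambda$ and all $n\geq1$}.$$
\end{lemma}

\begin{proof}
We fix $\lambda$ and drop it from the notation. We may assume $J\neq0$. Let $X$ be the blowup
of $\Spec R$ along $J$. It is a Noetherian scheme of dimension $\leq d$, and the entries of the
finite matrix $\Phi$ generate the invertible sheaf $L=J\sO_X$.

Let $\rho$ and $\sigma$ be row and column vectors over $k$. At a point $\eta\in X$, the value
of the section $\rho\,\Phi\,\sigma$ in the fibre $L\otimes\kappa(\eta)$ is a nonzero
$k$-bilinear function of $(\rho,\sigma)$. So this value is nonzero on a nonempty Zariski open
set of pairs $(\rho,\sigma)$. As $k$ is infinite, we can choose a pair for which it is nonzero
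at any finitely many given points.

We now choose $g_i=\rho_i\,\Phi\,\sigma_i$ successively, so that $g_i$ does not vanish at the
generic points of the common zero locus of the sections $g_0,\ldots,g_{i-1}$ of $L$. The
dimension of this locus drops at every step until the locus is empty. Hence
$g_0,\ldots,g_d$ generate $L$. Since $X\longto\Spec R$ is proper and birational, $J$ is then
integral over $(g_0,\ldots,g_d)$. The lemma follows from the Brian\c{c}on-Skoda theorem.
\end{proof}

We call $g_0,\ldots,g_d$ a {\it system of pivots} for $\Phi$. The pivots lie in $[J_\lambda]$,
and they are not all zero if $\Phi\neq0$. Suppose that $f\in B$ and that the coefficients of
each $f_\lambda$ lie in $J_\lambda^e$. A fixed power of the ideal of pivots is generated by a
fixed finite set of monomials in the $g_{i,\lambda}$. So the lemma gives
\begin{equation}\label{e4}
f^n\in(g_0,\ldots,g_d)^{en-d}B\quad\mbox{whenever}\quad en>d.
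\end{equation}

If $g=\Phi(\rho,\sigma)$ is a nonzero pivot and $\Phi$ has rank $\leq r$, then
\begin{equation}\label{e5}
\Psi=g\,\Phi-\Phi(s,\sigma)\,\Phi(\rho,t)\quad\mbox{has rank}\ \leq r-1.
\end{equation}
Indeed, for almost all $\lambda$ the kernel of the matrix $\Psi_\lambda$ contains both the kernel
of $\Phi_\lambda$ and the vector $\sigma_\lambda$, and $\Phi_\lambda\sigma_\lambda\neq0$.
Note that the coefficients of $\Psi_\lambda$ lie in $J_\lambda^2$.

\begin{prop}\label{p2}
The map $\mu$ is injective.
\end{prop}

\begin{proof}
The ring $B\otimes_AB$ is reduced by Proposition~\ref{p1}. So it suffices to show that every
$\tau=\sum_{i=1}^af_i\otimes h_i$ in the kernel lies in every prime ideal ${\bf q}$.
We use induction on $a$, the case $a=0$ being trivial.

If all the $f_i\otimes1$ lie in ${\bf q}$ there is nothing to prove. So we may assume that
$f_a\otimes1\notin{\bf q}$. We apply (\ref{e4}) with $\Phi=f_a(s)$, $f=f_a$, $e=1$ and
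$n=d+1$. The pivots of $f_a(s)$ are of the form $\rho(f_a)$, so there is a functional $\rho$
such that the image of $\rho(f_a)$ is not in ${\bf q}$.

Applying $\rho$ to the variable $s$ in $\mu(\tau)=0$ gives $\sum_i\rho(f_i)h_i=0$ in $B$. Hence
$$\rho(f_a)\,\tau=\sum_{i=1}^{a-1}\bigl(\rho(f_a)f_i-\rho(f_i)f_a\bigr)\otimes h_i.$$
This element is in the kernel of $\mu$, so by induction it lies in ${\bf q}$.
Therefore $\tau\in{\bf q}$.
\end{proof}

To find the image of $\mu$ we need two more lemmas.

\begin{lemma}\label{l5}
If $\Phi\in C$ and $\Phi^p\in D$, then $\Phi\in D$.
\end{lemma}

\begin{proof}
Write $\Phi^p=\sum_{i=1}^af_i(s)h_i(t)$. We fix a $\lambda$ for which this equality holds and
drop it from the notation. Comparing the coefficients of $s^{p\alpha}t^{p\beta}$, we get
$$(\Phi_{\alpha\beta})^p=\sum_{i=1}^af_{i,p\alpha}\,h_{i,p\beta},$$
where $f_{i,j}$ and $h_{i,j}$ denote the $j^{th}$ coefficients of $f_i$ and $h_i$.
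Let $e_1,\ldots,e_m$ generate $F_*R$, and write
$f_{i,p\alpha}=\sum_{l=1}^m(u_{i,l,\alpha})^pe_l$, with $u_{i,l,\alpha}=0$ for large $\alpha$.
Applying $\pi$ gives
$$\Phi_{\alpha\beta}=\sum_{i=1}^a\sum_{l=1}^mu_{i,l,\alpha}\,\pi(e_lh_{i,p\beta}).$$
So for almost all $\lambda$ the polynomial $\Phi_\lambda$ is a sum of $am$ products of a
polynomial in $s$ and a polynomial in $t$. This means that $\Phi\in D$.
\end{proof}

\begin{lemma}\label{l6}
Let $V$ be a valuation ring of the fraction field of $C$ such that $D\subseteq V$. Let $v$ be
its valuation and $\Gamma$ its value group. Let $\Phi\in C$ be a nonzero element of bounded
rank, let $g_0,\ldots,g_d$ be a system of pivots for $\Phi$, and let $\delta=\min_iv(g_i)$.
Then, in the ordered group $\Gamma\otimes\Q$,
$$v(\Phi)\geq(1-\epsilon)\,\delta\quad\mbox{for every rational number}\quad 0<\epsilon<1.$$
\end{lemma}

\begin{proof}
We have $0\leq\delta<\infty$. Both copies of $B$ lie in $V$. So if $f$ is in one of these
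copies and the coefficients of each $f_\lambda$ lie in $J_\lambda^e$, then (\ref{e4}) gives
$n\,v(f)\geq(en-d)\delta$ for all large $n$. Hence
\begin{equation}\label{e6}
v(f)\geq(e-\epsilon)\,\delta.
\end{equation}

We use induction on the rank of $\Phi$. Choose a pivot $g=\Phi(\rho,\sigma)$ with
$v(g)=\delta$, and let $\Psi$ be as in (\ref{e5}). By (\ref{e6}) with $e=1$,
$$v\bigl(\Phi(s,\sigma)\,\Phi(\rho,t)\bigr)\geq(2-2\epsilon)\,\delta.$$
If $\Psi\neq0$ then its pivots lie in $[J_\lambda^2]$. By (\ref{e6}) with $e=2$ their
valuations are at least $(2-\epsilon)\delta$. As $\Psi$ has smaller rank than $\Phi$, the
induction hypothesis gives
$$v(\Psi)\geq(1-\epsilon)(2-\epsilon)\,\delta\geq(2-3\epsilon)\,\delta.$$
This inequality holds also if $\Psi=0$, which is the case when $\Phi$ has rank one.
Hence $v(g\Phi)\geq(2-3\epsilon)\delta$, that is, $v(\Phi)\geq(1-3\epsilon)\delta$.
Since $\epsilon$ was arbitrary, the lemma follows.
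\end{proof}

\begin{prop}\label{p3}
Every element of $C$ of bounded rank lies in $D$.
\end{prop}

\begin{proof}
We use induction on the rank. Let $\Phi\neq0$ have bounded rank, let $g_0,\ldots,g_d$ be a
system of pivots for $\Phi$, and let $I=(g_0,\ldots,g_d)D$. We apply (\ref{e5}) to each nonzero
pivot. By the induction hypothesis the corresponding element $\Psi$ lies in $D$. Therefore
\begin{equation}\label{e7}
I\,\Phi\subseteq D.
\end{equation}

\vspace{5pt}

\noindent{\bf Claim}.\quad There are $n\geq1$ and $a_1,\ldots,a_n\in I$ such that
$\Phi^n=a_1\Phi^{n-1}+\cdots+a_n$.

\vspace{5pt}

\noindent{\underline{Proof of the claim}}:\quad Let $y=1/\Phi$. The claim says that
$yI\,D[y]$ is the unit ideal of $D[y]$. If it is not, then there is a valuation ring $V$ of the
fraction field of $C$ which contains $D[y]$, and whose maximal ideal contains $yI$. With the
notation of Lemma~\ref{l6} we have
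$$0\geq-v(y)=v(\Phi)\geq\delta/2\geq0.$$
Hence $v(y)=\delta=0$, and some $yg_i$ is a unit of $V$. This contradiction proves the claim.

\vspace{5pt}

By the claim, $D[\Phi]$ is generated as a $D$-module by $1,\Phi,\ldots,\Phi^{n-1}$. So
(\ref{e7}) gives $I^nD[\Phi]\subseteq D$. The claim also gives $\Phi^n\in I\,D[\Phi]$.
Therefore
$$\Phi^q\in I^nD[\Phi]\subseteq D\quad\mbox{for all}\quad q\geq n^2.$$
Taking $q$ to be a power of $p$ and applying Lemma~\ref{l5} repeatedly, we get $\Phi\in D$.
\end{proof}

\vspace{5pt}

\noindent{\underline{Proof of Theorem~\ref{t2}}}.\quad
Assertions (1) and (2) are contained in Proposition~\ref{p1} and Lemma~\ref{l3}, which do not
require infinite fields. Assertion (3) follows from Propositions~\ref{p2} and~\ref{p3}.

We prove (4). If $0\neq a\in A$ then $a\Phi$ and $\Phi$ have the same rank. So by (3) the
cokernel of $\mu$ is a torsion free $A$-module.

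Let $P=[P_\lambda]$, where each $P_\lambda$ is finitely generated and projective. Writing
$P_\lambda$ as a direct summand of $R_\lambda[s]$, we see that the natural map
$P\otimes_AB\longto[P_\lambda[t]]$ is a direct summand of $\mu$. Hence this map is injective and
its cokernel $Q(P)$ is torsion free. The module $Q(P)$ is functorial in the family
$\{P_\lambda\}$.

Now let $M$ be a finitely presented $A$-module and let $P_\bullet$ be as in Lemma~\ref{l3}.
We have a short exact sequence of complexes
$$0\longto P_\bullet\otimes_AB\longto[P_{\bullet,\lambda}[t]]\longto Q(P_\bullet)\longto0,$$
and the middle complex is exact in positive degrees. Therefore
\begin{equation}\label{e8}
\Tor_i^A(M,B)\simeq H_{i+1}(Q(P_\bullet))\quad\mbox{for}\quad i\geq1.
\end{equation}
The right hand side is zero if $i\geq d$. This proves that $B$ is flat if $d\leq1$.

Let $d\geq2$. The injection $\partial_\lambda:P_{d,\lambda}\longto P_{d-1,\lambda}$ splits over
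the fraction field of $R_\lambda$. So there are an $R_\lambda$-linear map $\psi_\lambda$ and an
element $0\neq a_\lambda\in R_\lambda$ with $\psi_\lambda\partial_\lambda=a_\lambda\cdot{\rm id}$.
Hence the kernel of $Q(P_d)\longto Q(P_{d-1})$ is killed by a nonzero element of $A$. Since
$Q(P_d)$ is torsion free, this kernel is zero. By (\ref{e8}) we get $\Tor_{d-1}^A(M,B)=0$.

Thus $\fd_AB\leq\max\{0,\ d-2\}$ in all cases, and the bound on $\wdim A$ follows from
Lemma~\ref{l3}. $\Box$

\vspace{10pt}

\noindent{\underline{Proof of Theorem~\ref{t1}}}.\quad
The ring $R$ is a finite product of $F$-finite regular domains of dimension $\leq d$, each of
which contains an infinite field if $R$ does. So for every set $\Lambda$ the ring $R^\Lambda$ is
the product of a family as in Theorem~\ref{t2}. The upper bounds for $R^\Lambda$ follow from
that theorem and (\ref{e2}). They pass to the ultrapowers, which are localizations of
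$R^\Lambda$.

The lower bound for a countably incomplete ultrapower is Theorem~\ref{t3} below. Every infinite
set carries a countably incomplete ultrafilter, so by (\ref{e2}) the lower bound holds for
$R^\Lambda$ as well. $\Box$

\begin{cor}\label{c1}
Given $p$, $d$, $m$ and $r$, there is an integer $N$ with the following property.
Let $R$ be a regular domain of characteristic $p$ and dimension $\leq d$, which contains an
infinite field and for which $F_*R$ is generated by $m$ elements. Then every map
$R^b\longto R^c$ of rank $\leq r$ factors through $R^N$.
\end{cor}

\begin{proof}
Otherwise, for every $n\in\N$ there are such a ring $R_n$ and a matrix $\Phi_n$ over $R_n$ of
rank $\leq r$ which does not factor through a free module of rank $n$. Take a nonprincipal
ultrafilter on $\N$. The $\Phi_n$ define an element of $C$ of bounded rank, which lies in $D$ by
Proposition~\ref{p3}. So there is an integer $a$ such that, for almost all $n$, the matrix
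$\Phi_n$ is a sum of $a$ products of a column and a row. This is a contradiction for $n\geq a$.
\end{proof}

For a polynomial ring in $d$ variables over a perfect field one can take $m=p^d$. This gives
the corollary stated in the Introduction.

\begin{cor}\label{c2}
An $F$-finite Noetherian ring $R$ of characteristic $p$ is regular if and only if $R^{\N}$ has
finite weak global dimension.
\end{cor}

\begin{proof}
The ring $R$ has finite dimension by Kunz's theorem. So one implication is Theorem~\ref{t1}.
Conversely, since $R$ is Noetherian, $R^{\N}$ is a faithfully flat $R$-algebra. Hence
$\wdim R\leq\wdim R^{\N}$, and a Noetherian ring of finite weak global dimension is regular.
\end{proof}

\section{Modules with nonzero $\Tor_{2d-2}$}

In this section the characteristic is arbitrary.

\begin{notations}\label{n3}
Let $(R,\m)$ be a regular local ring of dimension $d\geq3$, let $x_1,\ldots,x_d$ generate $\m$,
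and let $U=\Spec R\setminus\{\m\}$. For $n\geq1$, multiplication by
$x_1+x_2z+\cdots+x_dz^{d-1}$ maps the polynomials of degree $<n$ in $R[z]$ to those of degree
$<n+d-1$. We define $K_n$ by the resulting exact sequence
$$0\longto R^n\longto R^{n+d-1}\longto K_n\longto0.$$
\end{notations}

The first map stays injective over the residue field of every point of $U$, and its entries
lie in $\m$. So $K_n$ is locally free of rank $d-1$ on $U$, has depth $d-1$, and needs exactly
$n+d-1$ generators.

We now make $K_n$ a $(d-1)^{th}$ syzygy in a resolution whose earlier terms have bounded rank.
The idea of continuing a given syzygy module by free modules of small rank is due to
Bruns ([B]).

\begin{lemma}\label{l7}
There are finitely generated free modules $G_0,\ldots,G_{d-2}$, independent of $n$, and for
every $n\geq1$ an exact sequence
$$0\longto K_n\longto G_{d-2}\longto\cdots\longto G_0\longto M_n\longto0$$
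such that $M_n$ is locally free on $U$.
\end{lemma}

\begin{proof}
Let $N$ be a finitely generated module of depth $\geq1$ which is locally free of rank $\leq r$
on $U$. By Forster's theorem each of the modules $N^*[1/x_i]$ is generated by $r+d$ elements of
the dual $N^*$. Together these elements define a map $N\longto R^a$, with $a=d(r+d)$, which is
locally split injective on $U$. Its kernel has finite length, and so is zero. Its cokernel $N'$
is locally free of rank $\leq a$ on $U$, and $\depth N'\geq\depth N-1$.

Since $\depth K_n=d-1$, we can perform this step $d-1$ times, starting from $N=K_n$ and
$r=d-1$. The successive values of $a$ depend only on $d$.
\end{proof}

\begin{thm}\label{t3}
Let $R$ be a regular ring of finite dimension $d$, and let $A$ be an ultrapower of $R$ with
respect to a countably incomplete ultrafilter. Then
$$\wdim A\geq\max\{d,\ 2d-2\}.$$
\end{thm}

\begin{proof}
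Let $\m$ be a maximal ideal of height $d$. The ultrapower of $R_{\m}$ is the localization of $A$
at the elements having all their components outside $\m$. So we may assume that $R$ is local.
A regular system of parameters ${\bf x}=x_1,\ldots,x_d$ of $R$ is a regular sequence in $A$.
Hence $\Tor_d^A(A/({\bf x}),A/({\bf x}))=A/({\bf x})\neq0$. This proves the theorem for
$d\leq2$.

Let $d\geq3$. We choose integers $n(\lambda)\geq1$ such that, for every $a$, we have
$n(\lambda)>a$ for almost all $\lambda$. Let
$$K=[K_{n(\lambda)}],\qquad M=[M_{n(\lambda)}],\qquad B=[R[t]].$$
By Lemma~\ref{l7} we have an exact sequence
$$0\longto K\longto G_{d-2}\otimes_RA\longto\cdots\longto G_0\otimes_RA\longto M\longto0.$$

\vspace{5pt}

\noindent{\bf Claim}.\quad $\Tor_{d-2}^A(M,B)\neq0$.

\vspace{5pt}

\noindent{\underline{Proof of the claim}}:\quad We have $G_j\otimes_RB=[G_j[t]]$. So the kernel
of $G_{d-2}\otimes_RB\longto G_{d-3}\otimes_RB$ is $[K_{n(\lambda)}[t]]$, and
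$\Tor_{d-2}^A(M,B)$ is the cokernel of the natural map
$$K\otimes_AB\longto[K_{n(\lambda)}[t]].$$
Let $w_\lambda\in K_{n(\lambda)}[t]$ be a polynomial whose coefficients generate
$K_{n(\lambda)}$. If the resulting element $w$ were the image of a sum of $a$ simple tensors,
then $K_{n(\lambda)}$ would be generated by $a$ elements for almost all $\lambda$. But it needs
$n(\lambda)+d-1$ generators. This proves the claim.

\vspace{5pt}

Let $N_n$ be the kernel of $G_0\longto M_n$. Since $M_n$ is locally free on $U$, the module
$\Ext^1_R(M_n,N_n)$ has finite length, and so is killed by $\m^{c_n}$ for some $c_n\geq1$. Then
multiplication by $x_i^{c_n}$ on $M_n$ factors through $G_0$. Let $y_i\in A$ be the element
with components $x_i^{c_{n(\lambda)}}$. Multiplication by $y_i$ on $M$ factors through the free
module $G_0\otimes_RA$. Hence $y_i$ kills $\Tor_j^A(M,-)$ for every $j\geq1$.

By the exactness of ultraproducts, $y_1,\ldots,y_d$ is a regular sequence on $B$. Let
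$B_i=B/(y_1,\ldots,y_i)B$, so that $B_0=B$. The long exact sequence associated to
$$0\longto B_{i-1}\stackrel{y_i}{\longto}B_{i-1}\longto B_i\longto0$$
shows that $\Tor_{j+1}^A(M,B_i)\longto\Tor_j^A(M,B_{i-1})$ is surjective for all $j\geq1$.
Since $d-2\geq1$, composing $d$ of these maps gives a surjection
$$\Tor_{2d-2}^A(M,B_d)\longto\Tor_{d-2}^A(M,B).$$
By the claim $\Tor_{2d-2}^A(M,B_d)\neq0$.
\end{proof}

\begin{rmk}
Let $R$ be an $F$-finite regular local ring of dimension $d\geq3$ containing an infinite field.
By Theorem~\ref{t2} and the above proof, the finitely presented module $M$ has flat dimension
exactly $2d-2$, and $B$ has flat dimension exactly $d-2$. So both bounds in
Theorem~\ref{t2}~(4) are attained.
\end{rmk}

\end{document}
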